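\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Gt}{\mathsf{G}_{t}}
\newcommand{\ch}[1]{\langle #1\rangle}

\title[The monoid presented by the Cuntz-Krieger relations]{The abstract monoid presented by the Cuntz-Krieger relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson and Vdovina showed that the Boolean inverse semigroup presented by an inverse semigroup and its Cuntz-Krieger relations is dual to Exel's tight groupoid.
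We reach the same conclusion with no Boolean or inverse axioms, from an ordinary monoid presentation in which the Cuntz-Krieger relations are written as products.
The group of units of this monoid maps to the topological full group of the amplified tight groupoid, with the second and first homology groups as kernel and cokernel.
We also prove that a properly infinite Boolean inverse monoid is finitely presented as a monoid exactly when it is the Exel completion of a finitely presented monoid with finitely many Cuntz-Krieger relations.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the question that motivates our three theorems (Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}), leaving most definitions to Section~2.

Non-commutative Stone duality \cite{Lawson} pairs a Boolean inverse semigroup with an \'etale groupoid, its Stone groupoid.
The semigroup is recovered from the groupoid $G$ as the set $\KB(G)$ of compact-open partial bisections.
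Many groupoids of interest are tight groupoids $\Gt(S)$ of much smaller inverse semigroups $S$ \cite{Exel}, and so one would like to present $\KB(\Gt(S))$ in terms of $S$.
Elements $s_1,\ldots,s_m\leq s$ form a {\em cover} of $s$ if every non-zero element below $s$ has non-zero meet with one of them.
The associated {\em Cuntz-Krieger relation} is $s=s_1\vee\ldots\vee s_m$.
The Boolean inverse semigroup presented by $S$ and these relations is the {\em Exel completion} $\mathsf{T}(S)$; it is the quotient of the Booleanization of $S$ by the {\em Cuntz-Krieger ideal}.

\begin{theorem}[Lawson and Vdovina \cite{LV}]\label{thm:LV}
For every inverse semigroup $S$, the Boolean inverse semigroup $\mathsf{T}(S)$ has Stone groupoid $\Gt(S)$.
\end{theorem}

Kudryavtseva \cite{Kud} extended this from covers to arbitrary invariant families of join relations.
There are versions for pseudogroups, due to de~Castro \cite{Castro}, and for algebras, due to Steinberg and Szak\'acs \cite{SS}.
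In each of them, the relations are imposed inside a class of structures that already have joins or sums, and the axioms of that class do much of the work.
Our question is what the Cuntz-Krieger relations present when only associativity is assumed.

To pose it, we must write a join as a product.
An element $a$ of a Boolean inverse monoid determines an involution
$$\begin{pmatrix}1\setminus aa^{-1}&a\\ a^{-1}&1\setminus a^{-1}a\end{pmatrix}.$$
For compatible elements, multiplying these involutions corresponds to taking the symmetric difference.
A join is therefore a product, by inclusion-exclusion.
This suggests the following definition.

Let $S$ be an inverse monoid with zero.
Define $\R(S)$ to be the {\em monoid} with generators $t_{ij}(s)$, for $s\in S$ and distinct $i,j\in\mathbb{N}=\{1,2,\ldots\}$, and $p_I$, for finite $I\subseteq\mathbb{N}$, subject to the relations below.
In them, $i,j,k,l$ are distinct and $e,f$ are idempotents.
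\begin{itemize}
\item[(R1)] $t_{ij}(0)=1=t_{ij}(s)^2$ and $t_{ij}(s)=t_{ji}(s^{-1})$.
\item[(R2)] $t_{ij}(s)$ commutes with $t_{kl}(u)$, and $t_{ij}(se)$ commutes with $t_{ij}(sf)$.
\item[(R3)] $t_{ij}(s)t_{jk}(u)t_{ij}(s)=t_{ik}(su)\,t_{jk}(s^{-1}su)\,t_{jk}(u)$.
\item[(CK)] $t_{ij}(s)=\prod_{\varnothing\neq J\subseteq\{1,\ldots,m\}}t_{ij}\bigl(\bigwedge_{r\in J}s_r\bigr)$ for each cover $\{s_1,\ldots,s_m\}$ of $s$.
\item[(P1)] $p_Ip_J=p_{I\cap J}$ and $t_{ij}(1)p_It_{ij}(1)=p_{(i\,j)I}$.
\item[(P2)] $t_{ij}(s)p_I=p_It_{ij}(s)$ if $i,j\in I$, and $t_{ij}(s)p_I=p_I=p_It_{ij}(s)$ if $i,j\notin I$.
\end{itemize}
Put $[n]=\{1,\ldots,n\}$ and $p_n=p_{[n]}$, and let $\mathcal{R}$ be the discrete groupoid $\mathbb{N}\times\mathbb{N}$.
Our first theorem says that inverses, complements and joins all come for free.

\begin{theorem}[Abstract presentation]\label{thm:A}
The non-units of $\R(S)$ form a Boolean inverse semigroup with Stone groupoid $\Gt(S)\times\mathcal{R}$.
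The local submonoid $p_1\R(S)p_1$ is a Boolean inverse monoid with Stone groupoid $\Gt(S)$.
\end{theorem}

This is a universal property with respect to all monoids.
Testing it only on monoids of matrices over Boolean inverse semigroups gives back Theorem~\ref{thm:LV}, including the case where $S$ has no identity (Corollary~\ref{cor:LV} and Remark~\ref{rem:nonunital}).

Each of (P1) and (P2) has a letter $p_I$ on both sides.
The group of units of $\R(S)$ is therefore presented by (R1)--(R3) and (CK).
We call it the {\em Steinberg group} $\St(S)$, by analogy with algebraic $K$-theory \cite{Milnor}.
Our second theorem measures exactly how far it is from the topological full group $\mathsf{F}(\Gt(S)\times\mathcal{R})$.

\begin{theorem}[The group of units]\label{thm:B}
For every inverse monoid $S$ there is an exact sequence
$$0\to H_2(\Gt(S))\to\St(S)\to\mathsf{F}(\Gt(S)\times\mathcal{R})\to H_1(\Gt(S))\to0$$
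in which the image of $H_2(\Gt(S))$ is central.
\end{theorem}

The last map is Matui's index map \cite{Matui}, and the image of $\St(S)$ is Nekrashevych's symmetric full group \cite{Nek}.
The right-hand half of the sequence is in substance part of the amplified AH conjecture, proved by Li \cite{Li}; our contribution is the kernel.
When the groupoid is a group, that kernel was found by Sinchuk \cite{Sinchuk}.
Presentations by transpositions and splitting relations were given for Thompson's group $V$ by Bleak and Quick \cite{BQ}, and for the groups $nV$ by Quick \cite{Quick}.

Theorem~\ref{thm:A} needs generators for every element of $S$, whereas in Theorem~\ref{thm:LV} finite data give a finite presentation.
Our third theorem removes this defect.
A Boolean inverse monoid is {\em properly infinite} if it has elements $x,y$ with $x^{-1}x=y^{-1}y=1$ and $x^{-1}y=0$.
Say that $S$ is {\em of finite type} if it is finitely presented as a monoid and its Cuntz-Krieger ideal is finitely generated as an additive ideal.

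\begin{theorem}[Finite presentations]\label{thm:C}\mbox{}
\begin{enumerate}
\item Let $S$ be of finite type. Then Theorem~\ref{thm:A} remains true when $s$ is confined to a suitable finite subset of $S$, and {\rm(R1)--(R3)} and {\rm(CK)} are replaced by a suitable finite set of relations together with their images under permutations of the indices.
\item A properly infinite Boolean inverse monoid is finitely presented as a monoid if and only if it is the Exel completion of an inverse monoid of finite type.
\end{enumerate}
\end{theorem}

The groupoid is not assumed to be minimal, effective or Hausdorff.
Proper infiniteness cannot be dropped: if no orbit is discrete, it is necessary even for finite generation (Proposition~\ref{prop:necessary}).
The simplest monoids covered by part~(2) are inverse monoids of Thompson type; for monoids of that kind and their presentations, see \cite{Birget,CELM}.
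Part~(1) is an analogue of the theorem of Krsti\'c and McCool on Steinberg groups of finitely presented rings \cite{KM}.
Its proof uses Olshanski's multiplication of double cosets \cite{Olshanski}, in the categorical form of \cite{AHK}.\\

\noindent
{\bf Terminology. }Inverse semigroups have a zero.
The words `finitely presented', applied to a monoid, always refer to multiplication alone.

\section{Groupoids of germs and rook matrices}

For background, see \cite{Exel,Lawson,Wehrung}.
We put $\dom(a)=a^{-1}a$ and $\ran(a)=aa^{-1}$, write $\perp$ for orthogonality, and write $e-f$ for the complement of $f$ in $e$.

We prove our theorems in the generality of \cite{Kud}.
Fix an inverse monoid $S$ with semilattice of idempotents $E$.
Fix a set $\mathcal{C}$ of tuples $(e;e_1,\ldots,e_m)$ of idempotents, where $e_r\leq e$, that is closed under conjugation $f\mapsto s^{-1}fs$.
Relation (CK) is from now on to be read as
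$$t_{ij}(se)=\prod_{\varnothing\neq J\subseteq[m]}t_{ij}\Bigl(s\prod_{r\in J}e_r\Bigr)\qquad(s\in S,\ (e;e_1,\ldots,e_m)\in\mathcal{C}).$$
A proper filter of $E$ {\em respects} a tuple if it omits $e$ or contains some $e_r$.
Let $X$ be the compact Boolean space of proper filters respecting all of $\mathcal{C}$, with the patch topology.
Let $G$ be the groupoid of germs $[s,\xi]$, where $\dom(s)\in\xi\in X$; here $[s,\xi]=[u,\xi]$ precisely when $se=ue$ for some $e\in\xi$.
Put $T=\KB(G)$ and let $\eta\colon S\to T$ send $s$ to its set of germs.
We identify the idempotents of $T$ with the compact-open subsets of $X$.

Call $\mathcal{C}$ {\em finitely based} if the conjugates of a finite subset already define $X$.
When $\mathcal{C}$ consists of all covers of idempotents, (CK) has its original meaning and $G=\Gt(S)$.
In that case, $\mathcal{C}$ is finitely based if and only if the Cuntz-Krieger ideal is finitely generated, because additive ideals correspond to open invariant sets \cite[Section~5]{LV}.

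To {\em cut} an element is to write it as a finite orthogonal join.
Any two cuttings of an element have a common refinement.
An element of $T$ is {\em small} if it lies below some $\eta(s)$.
By compactness, every element of $T$ can be cut into small ones.

A {\em rook matrix} over $T$ is one in which the entries of each row have orthogonal ranges and the entries of each column have orthogonal domains.
Such matrices are multiplied using joins in place of sums.
Let $M$ be the inverse monoid of $\mathbb{N}\times\mathbb{N}$ rook matrices that agree with the zero matrix or the identity matrix outside a finite square.
Those of the first kind form the Boolean inverse semigroup $B=\KB(G\times\mathcal{R})$.
The group of units of $M$ is $F=\mathsf{F}(G\times\mathcal{R})$.
We call the indices {\em levels}; a {\em fresh} level is one not used by anything under discussion.
The entries of a matrix $u$ are written $u(i,j)$.
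For $a\in T$, the matrix whose only entry is $a$, in position $(i,j)$, is written $a_{ij}$.
We also write $p_I$ for $\bigvee_{i\in I}1_{ii}$.
Permutations of levels are always finitary and are regarded as elements of $F$.

If $a\in B$ and $a^2=0$, we call $\dom(a)\vee\ran(a)$ the {\em support} of $a$ and put
$$\tau_a=a\vee a^{-1}\vee\bigl(1-(\dom(a)\vee\ran(a))\bigr)\in F.$$
When $a=\eta(s)_{ij}$, we write $\tau_{ij}(s)$.

\section{The Steinberg group}

Let $\St$ be the group with a generator $t(a)$ for each $a\in B$ with $a^2=0$, and relations
\begin{equation}\label{eq:St}
t(a)^2=1,\qquad t(a\vee b)=t(a)t(b),\qquad t(a)t(c)t(a)=t(\tau_ac\tau_a),
\end{equation}
where $a\perp b$ and $(a\vee b)^2=0$ in the second relation.
There is a homomorphism $\pi\colon\St\to F$ given by $t(a)\mapsto\tau_a$, and $F$ acts on $\St$ by ${}^ut(a)=t(uau^{-1})$.
Since $\pi(\gamma)$ acts as conjugation by $\gamma$, {\em the kernel of $\pi$ is central}.
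The aim of this section is to identify $\St(S)$ with $\St$.

We regard idempotents of $S$ and of $T$ as elements of the ring $C(X,\mathbb{F}_2)$ of continuous functions.

\begin{lemma}\label{lem:small}
For each small $a$ there is an element $t_{ij}(a)\in\St(S)$ such that $t_{ij}(a)=\prod_rt_{ij}(se_r)$ whenever $a\leq\eta(s)$ and $\dom(a)=\sum_re_r$ in $C(X,\mathbb{F}_2)$ with $e_r\in E$.
It has square $1$, it equals $t_{ji}(a^{-1})$, and it is multiplicative under cutting $a$.
\end{lemma}
\begin{proof}
The contracted semigroup algebra $\mathbb{F}_2E$ is a Boolean ring whose Stone space is the space of proper filters of $E$.
The elements $e\prod_r(1+e_r)$ arising from $\mathcal{C}$ span an ideal, since $\mathcal{C}$ is closed under conjugation by idempotents.
The zero set of this ideal is $X$, so the quotient is $C(X,\mathbb{F}_2)$.
By (R1), (R2) and (CK), the map $e\mapsto t_{ij}(se)$ therefore extends to a homomorphism $\lambda_s$ from the additive group of $C(X,\mathbb{F}_2)$ to $\St(S)$.
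Put $t_{ij}(a)=\lambda_s(\dom(a))$.

If also $a\leq\eta(u)$, cut $\dom(a)$ into pieces each of which lies below some $\eta(e)$ with $se=ue$.
Such a piece is a sum of elements of $eE$, on which $\lambda_s$ and $\lambda_u$ agree.
So $t_{ij}(a)$ does not depend on $s$.
Finally, $\ran(a)=\sum_rse_rs^{-1}$ gives $t_{ji}(a^{-1})=\prod_rt_{ji}(e_rs^{-1})=t_{ij}(a)$.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $a,b$ be small and let $i,j,k$ be distinct.
Then $t_{ij}(a)t_{jk}(b)t_{ij}(a)$ equals $t_{ik}(ab)$ if $\ran(b)\leq\dom(a)$, and equals $t_{jk}(b)$ if $\ran(b)\perp\dom(a)$.
\end{lemma}
\begin{proof}
Suppose first that $a=\eta(s)$.
Let $b\leq\eta(u)$ and $\dom(b)=\sum_rf_r$.
In the first case, we may replace $u$ by $s^{-1}su$.
Then (R3) says that $t_{ij}(s)$ conjugates $t_{jk}(uf_r)$ to $t_{ik}(suf_r)$, and we multiply over $r$.
In the second case, $\dom(su)\dom(b)=0$ and so $\dom(b)=\sum_r(\dom(su)f_r+f_r)$.
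Thus $t_{jk}(b)$ is the product of the elements $t_{jk}(s^{-1}suf_r)t_{jk}(uf_r)$, each of which commutes with $t_{ij}(s)$ by (R3).

Now let $a\leq\eta(s)$ and $\dom(a)=\sum_re_r$ with $e_r\leq\dom(s)$.
By cutting $b$, we may assume that $\ran(b)$ is below or orthogonal to each $\eta(e_r)$.
If it is orthogonal to all of them, every $t_{ij}(se_r)$ commutes with $t_{jk}(b)$.
Otherwise, by the first paragraph, conjugation by $t_{ij}(se_r)$ interchanges $t_{jk}(b)$ and $t_{ik}(\eta(s)b)$ when $\ran(b)\leq\eta(e_r)$, and fixes both when $\ran(b)\perp\eta(e_r)$.
The number of interchanges is odd exactly when $\ran(b)\leq\dom(a)$.
\end{proof}

\begin{proposition}\label{prop:St}
The map $t_{ij}(s)\mapsto t(\eta(s)_{ij})$ induces an isomorphism $\St(S)\to\St$.
\end{proposition}
\begin{proof}
In $\St$, the map $e\mapsto t((\eta(s)e)_{ij})$ is a homomorphism on the additive group of $C(X,\mathbb{F}_2)$, by the first two relations of~\eqref{eq:St}.
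Together with the third relation, this yields (R1)--(R3) and (CK).
We construct an inverse by defining elements $t(c)$ in $\St(S)$.

Call $c=a_{ij}$ {\em elementary} if $a$ is small and $c^2=0$.
If $i\neq j$, put $t(c)=t_{ij}(a)$.
Two such elements commute when their supports are orthogonal.
This follows from (R2) or Lemma~\ref{lem:conj} if they share at most one level, and the remaining case reduces to this one through $t_{ij}(b)=t_{ik}(b)t_{kj}(\dom(b))t_{ik}(b)$.

Now let $c=a_{ii}$.
Factorize $c=xy$, where $x,y$ are elementary and $\dom(x)=\ran(y)$ lies on a level $j\neq i$.
Put $t(c)=t(x)t(y)t(x)$.
Let $c=x'y'$ be a second factorization, through a level $k\neq i,j$, and put $z=y'y^{-1}$.
By Lemma~\ref{lem:conj}, $t(z)$ conjugates $t(x)$ to $t(x')$ and $t(y)$ to $t(y')$.
On the other hand, $t(x)t(z)t(x)=t(zx^{-1})$ commutes with $t(y)$, because $c^2=0$ makes the supports orthogonal.
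So $t(z)$ commutes with $t(x)t(y)t(x)$, and the two factorizations give the same element.
Comparing with a third level, we see that $t(c)$ is independent of all choices.
It has square $1$ and is multiplicative under cutting $c$.

Next, let $a,c$ be elementary with $a$ off the diagonal.
Suppose that each of $\dom(c),\ran(c)$ is below $\dom(a)$, below $\ran(a)$, or orthogonal to both.
We claim that $t(a)t(c)t(a)=t(\tau_ac\tau_a)$.
If $c$ is off the diagonal and shares at most one level with $a$, this is (R2) or Lemma~\ref{lem:conj}.
Otherwise, factorize $c=xy$ through a fresh level.
Then $t(c)=t(x)t(y)t(x)$, and we apply the previous case to $x$ and $y$.
If instead $a=xy$ is on the diagonal, then $\tau_a=\tau_x\tau_y\tau_x$, so the same formula holds for the pieces of a sufficiently fine cutting of $c$.
In particular, $t(a)$ and $t(c)$ commute whenever $a,c$ are elementary with orthogonal supports.

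Finally, cut an arbitrary $c\in B$ with $c^2=0$ into elementary pieces $c_r$ and put $t(c)=\prod_rt(c_r)$.
The factors commute, and common refinements show that the product is well defined.
The relations~\eqref{eq:St} follow from the above by cutting.
The resulting homomorphism $\St\to\St(S)$ is inverse to the given one, since every formula used to define $t(c)$ is valid in $\St$.
\end{proof}

\section{Indexed groups and double cosets}

Let $\Sigma$ be a generating set of the monoid $S$ which contains $1$ and is closed under inversion.
For $J\subseteq\mathbb{N}$, let $N_J\leq F$ be generated by the $\tau_{ij}(s)$ with $s\in\Sigma$ and $i,j\in J$.
Put $N=N_{\mathbb{N}}$ and $N_{>n}=N_{\mathbb{N}\setminus[n]}$.
When $\Sigma=S$, we write $\Sym_J$ for $N_J$.
If $|J|\geq2$, the formulae of Section~3 show that $\Sym_J$ contains $\tau_a$ whenever $a$ uses only levels in $J$.

\begin{lemma}\label{lem:gen}
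If $|J|\geq8$ then $N_J$ contains the commutator subgroup of $\Sym_J$.
\end{lemma}
\begin{proof}
We may suppose that $[8]\subseteq J$.
Call $s\in S$ {\em good} if $\tau_{12}(s)y\in N_J$ for some $y\in F$ with $y^2=1$ that is the identity off the levels $3,4$.
As $N_J$ contains the permutations of $J$, any four levels of $J$ then serve equally well.
Elements of $\Sigma$ are good.

Let $s,u$ be good and let $k\in\{3,4\}$.
Placing the two error terms on the levels $5,6$ and $7,8$, we find that $c_k=(\tau_{1k}(s)\tau_{k2}(u))^2\in N_J$.
Put $e=\dom(s)\ran(u)$.
Then $c_k=(\tau_{1k}(se)\tau_{k2}(eu))^2$, since the omitted parts are involutions commuting with everything in the product.
Thus $c_3,c_4$ are $3$-cycles on $\{1,2,3\}$ and $\{1,2,4\}$ in an image of the symmetric group of degree $4$.
Their commutator is $\tau_{12}(su)\tau_{34}(e)$, so $su$ is good.
Hence all elements of $S$ are good.

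Given two generators of $\Sym_J$, place their error terms on two disjoint pairs of levels that neither generator uses.
This shows that their commutator lies in $N_J$.
So $N_J$ is normal in $\Sym_J$ with abelian quotient.
\end{proof}

\begin{lemma}\label{lem:dilate}\mbox{}
\begin{enumerate}
\item Every $a\in p_nBp_n$ equals $p_ngp_n$ for some $g\in N$. If $n=1$, we can take $g\in N_{[8]}$.
\item If $g,g'\in N$ and $p_ngp_m=p_ng'p_m$, then $g'\in N_{>n}\,g\,N_{>m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\sigma$ interchange $i$ and $n+i$ for $i\in[n]$, and put $c=\sigma a$.
Then $c^2=0$ and $p_n\sigma\tau_cp_n=a$.
Let $\tau'$ be a copy of $\tau_c$ on the levels $2n+1,\ldots,4n$.
Then $\tau_c\tau'$ is a commutator, so $g=\sigma\tau_c\tau'$ will do by Lemma~\ref{lem:gen}.

(2) The elements $b=(1-p_n)gp_m$ and $b'=(1-p_n)g'p_m$ have the same domain.
Factorize $b'b^{-1}=xy$, where $\dom(x)=\ran(y)$ lies on fresh levels.
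Then $\tau_x\tau_y\in\Sym_{>n}$ and $\tau_x\tau_yb=b'$.
Multiplying by a copy of $(\tau_x\tau_y)^{-1}$ on further fresh levels, we obtain a commutator $h\in N_{>n}$ with $hb=b'$.
Thus $w=g'^{-1}hg\in N$ satisfies $wp_m=p_m$.
Write $w$ as a word in the generators of $N$, and conjugate by a permutation interchanging $[m]$ with fresh levels.
This fixes $w$ and exhibits it as an element of $N_{>m}$.
\end{proof}

\noindent
{\bf Definition. }An {\em indexed group} is a group $\Gamma$ with generators $x_{ij}(s)$, for $s\in\Sigma$ and $i\neq j$, such that:
\begin{itemize}
\item[(I1)] $x_{ij}(s)^2=1$ and $x_{ij}(s)=x_{ji}(s^{-1})$.
\item[(I2)] Generators with no index in common commute.
\item[(I3)] Conjugation by $x_{ij}(1)$ applies the transposition $(i\,j)$ to the indices of each generator.
\item[(I4)] There is a homomorphism $\pi\colon\Gamma\to N$ with $x_{ij}(s)\mapsto\tau_{ij}(s)$.
\end{itemize}

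The subgroups $\Gamma_J$ and $\Gamma_{>n}$ are defined as for $N$.
The $x_{ij}(1)$ satisfy the Coxeter relations, so permutations of levels define elements of $\Gamma$.
Let $\R(\Gamma)$ be the monoid obtained by adjoining the $p_I$ to $\Gamma$, subject to (P1) and (P2) for the $x_{ij}(s)$.
Then $\pi$ extends to a homomorphism $\pi\colon\R(\Gamma)\to M$ with $p_I\mapsto p_I$.

\begin{proposition}\label{prop:key}
Let $\Gamma$ be an indexed group such that $\pi\colon\Gamma\to N$ has central kernel.
Then $p_n\pi(g)p_n$ determines the double coset $\Gamma_{>n}\,g\,\Gamma_{>n}$, and $\pi$ maps the non-units of $\R(\Gamma)$ isomorphically onto $B$.
\end{proposition}
\begin{proof}
A central element lies in every $\Gamma_{>n}$, as we see by conjugating it with a permutation.
So the first claim follows from Lemma~\ref{lem:dilate}(2).

The non-units are the elements represented by words containing some $p_I$.
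Consider $p_Igp_Jhp_K$, where $g,h\in\Gamma$.
Choose a finite set $L\supseteq I\cup J\cup K$ with $g,h\in\Gamma_L$, and a permutation $\sigma$ fixing $J$ pointwise with $L\cap\sigma L=J$.
Then $p_L\sigma p_L=p_J\sigma=p_J$.
Since $p_L$ commutes with $g$ and $h$, we get
$$p_Igp_Jhp_K=p_Ig\sigma hp_K.$$
A non-unit is unchanged by multiplication by $p_n$ on either side when $n$ is large.
By the displayed formula, it therefore has the form $p_ngp_n$ for all large $n$.
By (P2), this element depends only on $\Gamma_{>n}\,g\,\Gamma_{>n}$, and hence only on its image in $B$.
Surjectivity is Lemma~\ref{lem:dilate}(1).
\end{proof}

\section{The abstract presentation: proof of Theorem~\ref{thm:A}}

Take $\Sigma=S$.
By Proposition~\ref{prop:St}, $\St(S)$ is an indexed group for which $\pi$ has central kernel.
By definition, $\R(\St(S))=\R(S)$.
Proposition~\ref{prop:key} now identifies the non-units of $\R(S)$ with $\KB(G\times\mathcal{R})$, and $p_1\R(S)p_1$ with $\KB(G)$.
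Non-commutative Stone duality then gives Theorem~\ref{thm:A}.

We next recover the universal properties of \cite{LV} and \cite{Kud}.

\begin{corollary}\label{cor:LV}
Let $\theta\colon S\to T'$ be a homomorphism to a Boolean inverse monoid, preserving $0$ and $1$, such that $\theta(e)=\bigvee_r\theta(e_r)$ for each tuple in $\mathcal{C}$.
Then $\theta=\phi\eta$ for a unique morphism $\phi\colon T\to T'$ of Boolean inverse monoids.
\end{corollary}
\begin{proof}
The rook matrices $\tau_{\theta(s)_{ij}}$ and $p_I$ over $T'$ satisfy the relations of $\R(S)$.
We therefore obtain a semigroup homomorphism from $B$ to rook matrices over $T'$.
It commutes with multiplication by the $p_I$ and by permutations.
So it acts entry by entry through a homomorphism $\phi\colon T\to T'$, and $\phi\eta=\theta$.
An orthogonal join $a\vee b$ is the product of the row with entries $a,b$ and the column with entries $\dom(a),\dom(b)$.
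Thus $\phi$ preserves orthogonal joins, and hence all compatible joins.
It is unique because $\eta(S)$ generates $T$ as a Boolean inverse monoid.
\end{proof}

\begin{remark}\label{rem:nonunital}
For an inverse semigroup $S_0$, let $S$ be $S_0$ with a new identity adjoined and let $\mathcal{C}$ consist of the covers of idempotents in $S_0$.
Then $G$ is $\Gt(S_0)$ with one extra identity, and $\KB(\Gt(S_0))$ is the additive ideal of $T$ generated by $\eta(S_0)$.
Every Boolean inverse semigroup is an additive ideal of a Boolean inverse monoid.
So Corollary~\ref{cor:LV} restricts to the universal property of $\mathsf{T}(S_0)$ for $\KB(\Gt(S_0))$, which is Theorem~\ref{thm:LV}.
\end{remark}

\section{The group of units: proof of Theorem~\ref{thm:B}}

By Proposition~\ref{prop:St}, we may work with $\St$.
Put $K=\ker(\pi\colon\St\to F)$.

We recall the homology of $G$ \cite{Matui,Li}.
For $a_1,\ldots,a_n\in T$, the {\em symbol} $[a_1|\ldots|a_n]$ is the characteristic function of the set of composable tuples in $a_1\times\ldots\times a_n$.
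We can always arrange that $\dom(a_r)=\ran(a_{r+1})$.
We use normalized chains: for $n\geq1$, the group $C_n$ is the group of integer-valued functions spanned by the symbols, modulo the symbols in which some $a_r$ is idempotent.
The boundary maps are those of the bar complex:
\begin{gather*}
\partial[a]=\dom(a)-\ran(a)\in C(X,\mathbb{Z}),\qquad\partial[a|b]=[b]-[ab]+[a],\\
\partial[a|b|c]=[b|c]-[ab|c]+[a|bc]-[a|b].
\end{gather*}
Put $Q=C_2/\partial C_3$, so that $H_2(G)=\ker(\partial\colon Q\to C_1)$.

We shall use the following {\em refinement principle}: two finite sums of symbols that are equal as functions can be cut into the same list of symbols.
Indeed, a symbol is a section of an \'etale space over a compact-open subset of $X$.
At each $\xi\in X$, the sections defined at $\xi$ on the two sides can be matched according to their values.
Matched sections agree near $\xi$, the others are undefined near $\xi$, and $X$ is compact.

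For $a,b\in M$ with $\dom(a)=\ran(b)$, put
$$\ch{a}=\sum_{i,j}[a(i,j)]\in C_1,\qquad\ch{a|b}=\sum_{i,j,k}[a(i,j)|b(j,k)]\in Q.$$
Then $\partial\ch{a|b}=\ch{a}+\ch{b}-\ch{ab}$, and $\ch{\,\cdot\,|\,\cdot\,}$ is a normalized $2$-cocycle.
The index map is the homomorphism $F\to H_1(G)$ sending $u$ to the class of $\ch{u}$.

Call a matrix {\em flat} if its entries are idempotent.
Let $W\leq F$ consist of the flat units, and let $\widetilde{W}\leq\St$ be generated by the $t(a)$ with $a$ flat.

\begin{lemma}\label{lem:flat}\mbox{}
\begin{enumerate}
\item The map $\pi\colon\widetilde{W}\to W$ is an isomorphism. We write its inverse as $w\mapsto\tilde w$.
\item If $u\in F$ and $w,uwu^{-1}\in W$, then ${}^u\tilde w\in\widetilde{W}$.
\item If $u,v\in F$ and $\ch{u}=\ch{v}$, then $v\in WuW$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $W$ is the directed union, over the cuttings of $X$, of products of symmetric groups, one for each piece $e$.
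The elements $t(e_{ij})$ satisfy the Coxeter relations of such a product, compatibly with refinement.
This gives a section of $\pi$ with image $\widetilde{W}$.

(2) On each piece of a suitable cutting, write the cycles of $w$ as products of transpositions of consecutive terms.
This expresses $\tilde w$ as a product of elements $t(a)$ with $a\leq w$.
Each $uau^{-1}$ lies below $uwu^{-1}$ and so is flat.

(3) Let $u,v$ be the identity off $[n]$.
The functions $\sum_{i,j\leq n}[u(i,j)]$ and $\sum_{i,j\leq n}[v(i,j)]$ agree off $X$, and both sum to $n$ on each fibre of $\dom$.
So they are equal.
By the refinement principle, $up_n$ and $vp_n$ can be cut into single entries that agree except for their positions.
Matching these positions gives $w,w'\in W$ with $v=wuw'$.
\end{proof}

Let $P=\St\rtimes F$, with elements written $\gamma u$, and let $P_0=\widetilde{W}\rtimes W$.
For $g=\gamma u$, put $\bar g=\pi(\gamma)u$.
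Then $gt(a)g^{-1}=t(\bar ga\bar g^{-1})$.
Each element of $P$ can be written using finitely many levels, and elements using disjoint sets of levels commute.
Write $[g]=P_0gP_0$ and define
$$[g]+[h]=[g\,\sigma h\sigma^{-1}],$$
where the permutation $\sigma\in W$ moves the levels of $h$ away from those of $g$.
Two choices of $\sigma$ give products that are conjugate under a permutation.
Choosing $\sigma$ to avoid the levels of any given elements of $P_0$ as well, we see that the sum depends only on $[g]$, and by symmetry only on $[h]$.
The double cosets thus form a commutative monoid.

Identify $m$ with $m'$ in this monoid when $m+[u]=m'+[u']$ for some $u,u'\in F$.
Call the quotient $\mathcal{A}$, and write $\{\gamma,u\}$ for the image of $[\gamma u]$.
Observe that $\{\gamma,u\}=0$ when $\gamma\in\widetilde{W}$.

\begin{lemma}\label{lem:A}\mbox{}
\begin{enumerate}
\item $\{\delta\gamma,u\}=\{\delta,\pi(\gamma)u\}+\{\gamma,u\}$. In particular, $\mathcal{A}$ is a group.
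\item Let $e\in B$ be idempotent and let $\delta$ be a product of elements $t(b)$ with $b\in eBe$. If $v^{-1}eu$ is flat then $\{\delta,u\}=\{\delta,v\}$.
\item The homomorphism $K\to\mathcal{A}$ given by $k\mapsto\{k,1\}$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta,e$ be as in (2), and let $g,h\in P$ be such that $\bar h^{-1}e\bar g$ is flat.
Let $\sigma$ be an involution moving all the levels in use to fresh ones.
Put $a=\sigma e$ and $z=g\sigma h\sigma$.
Then $\sigma\delta\sigma=t(a)\delta t(a)$.
Both $a$ and $\bar z^{-1}a\bar z=\sigma\bar h^{-1}e\bar g$ are flat, so
$$[g]+[\delta h]=[t(a)\delta t(a)z]=[\delta z\,t(\bar z^{-1}a\bar z)]=[\delta z]=[\delta g]+[h].$$
Taking $g=\gamma u$ and $h=\pi(\gamma)u$ gives (1).
Taking $g=u$ and $h=v$ gives (2).

For (3), suppose that $\{k,1\}=0$.
Then $kv\in P_0v'P_0$ for some $v,v'\in F$.
Comparing components gives $k=\tilde w_1\cdot{}^v\tilde w_2$ with $w_1,w_2\in W$.
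Applying $\pi$ shows that $vw_2v^{-1}\in W$.
By Lemma~\ref{lem:flat}, $k\in\widetilde{W}\cap K=1$.
\end{proof}

\begin{lemma}\label{lem:kappa}
There is a homomorphism $\kappa\colon\mathcal{A}\to Q$ such that
$$\kappa\{t(a),u\}=\ch{\tau_a|u}-\ch{a^{-1}|a},\qquad\partial\kappa\{\gamma,u\}=\ch{u}-\ch{\pi(\gamma)u},$$
and $\kappa\{k,u\}=\kappa\{k,1\}$ for $k\in K$.
\end{lemma}
\begin{proof}
Make $M\times Q$ into a groupoid by putting $(a,x)(b,y)=(ab,x+y+\ch{a|b})$ when $\dom(a)=\ran(b)$.
This product is compatible with the orthogonal sums $(a,x)\vee(b,y)=(a\vee b,x+y)$.
For $a\in B$ with $a^2=0$, choose a lift $\hat a=(a,x)$ and extend $\hat a\vee\hat a^{-1}$ by the identity.
The result is $(\tau_a,-\ch{a^{-1}|a})$, whichever lift was chosen.

These elements are involutions and are multiplicative under cutting $a$.
Conjugating one by $(u,y)$, for $u\in F$, gives the element attached to a lift of $uau^{-1}$; to see this, cut $(u,y)$ along $\dom(a)$, $\ran(a)$ and their complement.
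So we obtain an $F$-equivariant homomorphism $\gamma\mapsto\hat\gamma$ from $\St$ to the group $F\times Q$.
Define $\kappa$ by
$$\hat\gamma\,(u,0)=(\pi(\gamma)u,\kappa\{\gamma,u\}).$$
For $w\in W$, the image of $\tilde w$ is $(w,0)$, and multiplying by $(w,0)$ on either side does not change second coordinates.
Hence $\kappa$ is constant on double cosets.
It is additive on elements with disjoint levels and vanishes on $F$, so it is well defined on $\mathcal{A}$.
The first and third formulae are immediate.
The second holds for $\gamma=t(a)$, and so in general by Lemma~\ref{lem:A}(1).
\end{proof}

\begin{proposition}\label{prop:kappa}
The map $\kappa$ is an isomorphism.
\end{proposition}
\begin{proof}
Say that $u\in F$ has {\em label} $x\in T$ on level $i$ if $\ran(x)_{ii}u=x_{il}$ for some $l$.
Labels on finitely many distinct levels can be prescribed freely, using transpositions with fresh levels.
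Let $a,x,y\in T$ with $\ran(x)=\ran(y)=\dom(a)$.
Put
$$n_a(x,y)=\{t(a_{ij}),u\},$$
where $u$ has label $ay$ on level $i$ and label $x$ on level $j$.
This is independent of $u$ by Lemma~\ref{lem:A}(2), and of $i,j$ by conjugation in $W$.
After $t(a_{ij})$ has been applied, the labels are $ax$ and $y$.

By Lemma~\ref{lem:A}(1), $n_a(x,y)$ is additive under cutting $a$, with $x,y$ cut accordingly.
These elements generate $\mathcal{A}$.
Indeed, $\mathcal{A}$ is generated by the $\{t(c),u\}$ in which $c$ has a single entry.
Conjugation in $W$ moves $c$ off the diagonal, and after further cutting $u$ has labels at both ends of $c$.
Using $\partial[a^{-1}|a|y]$, we compute that
\begin{equation}\label{eq:kn}
\kappa(n_a(x,y))=[a|x]+[a^{-1}|ay]-[a^{-1}|a]=[a|x]-[a|y].
\end{equation}

We need two identities.
Apply both sides of $t(\dom(a)_{32})t(a_{13})=t(a_{13})t(a_{12})$ to a unit with labels $az,y,x$ on the levels $1,2,3$.
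Lemma~\ref{lem:A}(1) gives
\begin{equation}\label{eq:n1}
n_a(x,z)=n_a(x,y)+n_a(y,z),
\end{equation}
and so $n_a(x,x)=0$.
Next let $\dom(a)=\ran(b)$, and apply both sides of $t((ab)_{13})=t(a_{12})t(b_{23})t(a_{12})$ to a unit with labels $aby,by,x$.
The rightmost factor contributes $n_a(by,by)=0$, so
\begin{equation}\label{eq:n2}
n_{ab}(x,y)=n_a(bx,by)+n_b(x,y).
\end{equation}

Put $\psi[a|b]=n_a(b,\dom(a))$.
This is additive under cutting and vanishes if $a$ or $b$ is idempotent.
By the refinement principle, it defines a homomorphism $C_2\to\mathcal{A}$.
By~\eqref{eq:n1}, we have $n_a(x,y)=\psi[a|x]-\psi[a|y]$.
Then~\eqref{eq:n2}, with $y=\dom(b)$, says that $\psi\partial[a|b|x]=0$.
So $\psi$ is defined on $Q$, and by~\eqref{eq:kn} it is inverse to $\kappa$.
\end{proof}

We can now prove exactness.
By the last three results, $k\mapsto\kappa\{k,1\}$ embeds $K$ in $H_2(G)$.
Let $z\in H_2(G)$ and write $z=\kappa\{\gamma,u\}$.
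Then $\ch{u}=\ch{\pi(\gamma)u}$, so $u=w_1\pi(\gamma)uw_2$ for some $w_1,w_2\in W$ by Lemma~\ref{lem:flat}(3).
It follows that $\tilde w_1\gamma u\tilde w_2=ku$ with $k\in K$, and $z=\kappa\{k,1\}$.
Thus $K\cong H_2(G)$.

The index map kills each $\tau_a$, since $\ch{\tau_a}=\partial\ch{a^{-1}|a}$.
Conversely, let $u$ have index zero.
Write $\ch{u}=\partial\kappa\{\gamma,v\}$, where the levels of $\gamma v$ are disjoint from those of $u$.
Then $\ch{u\pi(\gamma)v}=\ch{v}$, and so $u\pi(\gamma)v\in WvW$.
Since $\pi(\St)$ is normal in $F$ and contains $W$, it contains $u$.

Finally, $-[a]$ is homologous to $[a^{-1}]$, so each class in $H_1(G)$ contains a cycle $[a_1]+\ldots+[a_n]$.
Each point of $X$ lies in as many of the $\dom(a_r)$ as of the $\ran(a_r)$.
The diagonal matrix with entries $a_r$ can therefore be completed to a unit by joining it with a flat matrix, and this unit has the given index.
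Theorem~\ref{thm:B} is proved.

\section{The category of double cosets}

Let $\Gamma$ be any indexed group.
We build a category in which the relations of $S$ can be tested before anything is known about the kernel of $\pi$.
The construction is the $LR$-construction of \cite{AHK}, and its product is that of \cite{Olshanski}.

The groups $\Gamma_{[n]}$, for $n\geq0$, form a strict symmetric monoidal groupoid, in which $g\oplus h$ is the product of $g$ and a shifted copy of $h$.
The category $\mathcal{D}(\Gamma)$ has the same objects, and its arrows $m\to n$ are the double cosets $\Gamma_{>n}\,g\,\Gamma_{>m}$.
We view a representative as an isomorphism $g\colon m\oplus h\to n\oplus k$ with {\em hidden} summands $h,k$.
Its composite with $g'\colon n\oplus h'\to l\oplus k'$ is represented by
$$m\oplus h\oplus h'\xrightarrow{g\oplus1}n\oplus k\oplus h'\cong n\oplus h'\oplus k\xrightarrow{g'\oplus1}l\oplus k'\oplus k.$$
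The sum of two arrows is represented by the sum of representatives, with the hidden summands moved to the end.
A change of representatives affects only hidden summands, so these operations are well defined.
They make $\mathcal{D}(\Gamma)$ a symmetric monoidal category, and inversion induces an involution $f\mapsto f^*$.
The object $0$ is a zero object, so there are zero arrows and inclusions $\iota_A\colon A\to A\oplus C$.
Sending the double coset of $g$ to $p_n\pi(g)p_m$ is a functor to rectangular rook matrices that preserves all this structure.

An arrow $v$ is an {\em isometry} if $v^*v=1$, and {\em unitary} if also $vv^*=1$.
A {\em projection} is an arrow $e=e^*=e^2$.
We enlarge the category in the usual way by adjoining an object $(n,e)$ for each projection $e$ on $n$; the arrows $(m,e)\to(n,e')$ are those $f$ with $f=e'fe$.
Every projection is then $vv^*$ for some isometry $v$.
The original objects will be called {\em free}.

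\begin{lemma}\label{lem:zero}\mbox{}
\begin{enumerate}
\item If $f\colon A\to C\oplus D$ and $\iota_C^*f=0$, then $f=\iota_D\iota_D^*f$. In particular, an arrow into or out of a sum is zero when its components are.
\item Suppose that there is a unitary from some $A'\oplus A$ to a free object. If $f\colon A\oplus C\to A\oplus C$ and $f\iota_A=\iota_A$, then $f=1_A\oplus f'$ for some $f'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that the objects are free.
The zero arrow $A\to C$ is represented by the symmetry $\sigma\colon A\oplus C\to C\oplus A$.
A representative of $f$ also represents $\iota_C^*f$, and so lies in $\Gamma_{>C}\,\sigma\,\Gamma_{>A}$.
Hence $f$ has a representative $(1_C\oplus g)\sigma$, which shows that it factors through $\iota_D$.

(2) We may assume that $C$ is free.
If $A$ is free too, a representative of $f$ also represents $\iota_A$, as does the identity.
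It therefore lies in $\Gamma_{>A}$, as required.
In general, apply this case to $1_{A'}\oplus f$ and then compress to $A\oplus C$.
\end{proof}

A projection $e$ on $A$ {\em splits} if there is a unitary $U\colon A_1\oplus A_2\to A$ with $e=U(1\oplus0)U^*$.
Put $e^\perp=U(0\oplus1)U^*$.
By Lemma~\ref{lem:zero}(1), for any arrow $h$ into $A$,
\begin{equation}\label{eq:perp}
eh=0\iff h=e^\perp h,\qquad e^\perp h=0\iff h=eh.
\end{equation}
So $e^\perp$ depends only on $e$.
If a projection $f$ commutes with $e$, then $efe^\perp=0$.
Thus $fe^\perp=e^\perp fe^\perp$ is self-adjoint, and $f$ commutes with $e^\perp$.

The next lemma is the point at which commuting idempotents produce a Boolean structure.

\begin{lemma}\label{lem:split}
Let $e,f$ be commuting split projections on $A$, and let $v\colon C\to A$ be an isometry with $vv^*=e$.
Then $v^*fv$ is a split projection on $C$, and $(v^*fv)^\perp=v^*f^\perp v$.
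\end{lemma}
\begin{proof}
Put $f_1=f$ and $f_2=f^\perp$; both commute with $e$.
Let $U\colon A_1\oplus A_2\to A$ be a unitary whose components $w_r=U\iota_r$ satisfy $w_rw_r^*=f_r$.
Choose isometries $b_r\colon C_r\to C$ with $b_rb_r^*=v^*f_rv$.
Then $f_rvb_r=vb_r$, so the arrows $c_r=w_r^*vb_r$ are isometries.
The isometry $\Psi=U(c_1\oplus c_2)$ has components $vb_1$ and $vb_2$.
Hence $e^\perp\Psi=0$ by Lemma~\ref{lem:zero}(1), and $\Psi=e\Psi$.
It follows that $\psi=v^*\Psi\colon C_1\oplus C_2\to C$ is an isometry with components $b_1,b_2$.

It remains to show that $\psi\psi^*=1$.
The isometry $\delta=(w_1\oplus w_2)U^*v\colon C\to A\oplus A$ has components $f_1v$ and $f_2v$, which are killed by $e^\perp$.
Splitting both copies of $A$ along $e$ and using Lemma~\ref{lem:zero}(1) twice, we get $(e\oplus e)\delta=\delta$.
Since $c_rc_r^*=w_r^*ew_r$, we conclude that $\psi\psi^*=\delta^*(e\oplus e)\delta=1$.
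\end{proof}

\section{Finite presentations: proof of Theorem~\ref{thm:C}}

Assume that $S$ is finitely presented and that $X$ is defined by the conjugates of a finite set $\mathcal{C}_0\subseteq\mathcal{C}$.
Take $\Sigma$ to be finite, closed under $\dom$, and to contain $0$ and the idempotents occurring in $\mathcal{C}_0$.
Fix a finite monoid presentation of $S$ on $\Sigma$.
Let $\Gamma^0$ be the indexed group presented by (I1)--(I3).
Up to permutation of indices, these are finitely many relations.

\begin{proposition}\label{prop:central}
Finitely many relations can be added to $\Gamma^0$ so as to give an indexed group $\Gamma$ for which $\pi$ has central kernel.
\end{proposition}
\begin{proof}
{\em The relations.}
For any indexed group, regard $x_{12}(s)$ as an arrow $2\to2$.
For $s\in\Sigma$ and idempotent $e\in\Sigma$, put
$$\theta(s)=\iota_1^*x_{12}(s)\iota_2,\qquad\bar e=\iota_1^*x_{12}(e)\iota_1,\qquad U_e=\iota_1^*x_{12}(e).$$
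Consider the following finite list of equations.
\begin{itemize}
\item[(E1)] The $\theta(s)$ satisfy the defining relations of $S$, and $\theta(0)=0$, $\theta(1)=1$, $\theta(s^{-1})=\theta(s)^*$.
\item[(E2)] Each $\bar e$ is a projection, $U_eU_e^*=1$ and $U_e^*U_e=\bar e\oplus\theta(e)$.
\item[(E3)] $x_{12}(s)\iota_2\theta(e)=\iota_1\theta(s)$ and $x_{12}(s)\iota_2\bar e=\iota_2\bar e$, where $e=\dom(s)$.
\item[(E4)] $\theta(e)\bar e_1\cdots\bar e_m=0$ for each $(e;e_1,\ldots,e_m)\in\mathcal{C}_0$.
\end{itemize}
They all hold for the corresponding rook matrices.
Represent the two sides of one of them, arrows $m\to n$, by $g,g'\in\Gamma^0$.
By Lemma~\ref{lem:dilate}(2), there are $h\in\Gamma^0_{>n}$ and $h'\in\Gamma^0_{>m}$ with $\pi(g')=\pi(hgh')$.
We add the relation $g'=hgh'$.
Doing so for each equation defines $\Gamma$, and (E1)--(E4) hold in $\mathcal{D}(\Gamma)$.
In particular, $\theta$ extends to a homomorphism on $S$, so the $\theta(e)$, for $e\in E$, are commuting projections.

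{\em Every $\theta(e)$ splits.}
For $e\in\Sigma$ this is (E2), and $\theta(e)^\perp=\bar e$.
Suppose that $\theta(\dom(w))$ splits and let $s\in\Sigma$.
Then $v=\theta(s)$ is an isometry from $C=(1,\theta(\dom(s)))$ to $1$, and $vv^*=\theta(\ran(s))$ splits.
By Lemma~\ref{lem:split}, $v^*\theta(\dom(w))v=\theta(\dom(ws))$ splits on $C$.
As $C$ is a summand of $1$ by (E2), it splits on $1$.
The claim follows by induction on word length.

Let $Y\subseteq E$ be finite and let $\chi\colon E\to\{0,1\}$ be any function.
Say that an arrow $v$ into $1$ has {\em type $\chi$ on $Y$} if, for $e\in Y$, we have $\theta(e)v=v$ when $\chi(e)=1$ and $\theta(e)v=0$ when $\chi(e)=0$.
There is a unitary $\bigoplus_rA_r\to1$ each of whose components $v_r$ has some type on $Y$.
This follows from Lemma~\ref{lem:split} by induction on $|Y|$.
Indeed, each $v_rv_r^*$ constructed so far splits and is a product of projections $\theta(e)$ and $\theta(e)^\perp$, so it commutes with the next projection to be considered.

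{\em A local calculation.}
Fix a word $g\in\Gamma_{[n]}$ with $\pi(g)=1$, regarded as an arrow $n\to n$.
We claim that for each $\chi$ there is a finite set $Y_\chi$ such that $g\iota_jv=\iota_jv$ for all $j\in[n]$ and all $v$ of type $\chi$ on $Y_\chi$.
In each case below, $Y_\chi$ consists of the idempotents at which $\chi$ is evaluated.

If $\chi(1)=0$, or $\chi(0)=1$, or $\chi(ef)\neq\chi(e)\chi(f)$ for some $e,f$, then $v=0$.
So we may assume that $\chi$ is the characteristic function of a proper filter $\xi$.

Suppose that $\xi\notin X$.
Then there are $u\in S$ and $(e;e_1,\ldots,e_m)\in\mathcal{C}_0$ such that $\xi$ contains $u^{-1}eu$ but no $u^{-1}e_ru$.
Now $\theta(e_r)\theta(u)v=\theta(u)\theta(u^{-1}e_ru)v=0$, so each $\bar e_r$ fixes $\theta(u)v$ by~\eqref{eq:perp}.
By (E4), $\theta(eu)v=0$, and so $v=\theta(u^{-1}eu)v=0$.

Suppose that $\xi\in X$.
Apply the letters of $g$ to $\iota_jv$ one at a time.
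Assume that we have reached $\iota_l\theta(w)v$, where $\dom(w)\in\xi$.
A letter not involving $l$ fixes this arrow.
Any other letter can be written $x_{il}(s)$, and
$$\theta(\dom(s))\theta(w)v=\theta(w)\theta(\dom(sw))v.$$
By (E3) and~\eqref{eq:perp}, that letter produces $\iota_i\theta(sw)v$ if $\dom(sw)\in\xi$, and changes nothing otherwise.
This is also the rule by which $\tau_{il}(s)$ acts on the germ $[w,\xi]$ at level $l$.
Since $\pi(g)=1$, we finish at level $j$ with $[w,\xi]=[1,\xi]$.
So $we=e$ for some $e\in\xi$, and $\theta(w)v=\theta(we)v=v$.
This proves the claim.

{\em Conclusion.}
The open sets of functions agreeing with $\chi$ on $Y_\chi$ cover the compact space $\{0,1\}^E$.
Choose a finite subcover and let $Y$ be the union of the corresponding sets $Y_\chi$.
With $v_r$ as above for this $Y$, we have $g\iota_jv_r=\iota_jv_r$ for all $j$ and $r$.
The $\iota_jv_r$ are the components of a unitary onto $n$.
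Repeated use of Lemma~\ref{lem:zero}(2) shows that $g$ represents the identity arrow of $n$; that is, $g\in\Gamma_{>n}$.
As $n$ may be taken arbitrarily large, $g$ commutes with every generator.
\end{proof}

Part~(1) of Theorem~\ref{thm:C} follows from Propositions~\ref{prop:central} and~\ref{prop:key}.
For part~(2), we must dispose of the infinitely many indices.
We use Thompson's group $V$ of prefix replacements of infinite binary words, which is finitely presented \cite{CFP}.
Put $\alpha_i=1^i0$ for $i\in\mathbb{N}$.
The cylinders of these words are disjoint and miss the cylinder of $0$.
Any two non-empty clopen sets are related by a piecewise prefix replacement.
So any injection between finite sets of the $\alpha_i$ is realized by an element of $V$, and the pointwise stabilizer of finitely many of their cylinders is isomorphic to $V$.

\begin{proposition}\label{prop:fp}
If $S$ is finitely presented, $\mathcal{C}$ is finitely based and $T$ is properly infinite, then $T$ is a finitely presented monoid.
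\end{proposition}
\begin{proof}
Let $x,y$ have domain $1$ and orthogonal ranges.
Put $c=1-\ran(x)$ and $c'=c-\ran(y)$.
The $\mathcal{D}$-classes of idempotents of $B$ form a commutative monoid under orthogonal sum.
In it, $[1]=[1]+[c]$ and $[c]=[1]+[c']$, whence $[c]+[c]=[c]$.
So there are $q_0,q_1\in T$ with domain $c$ whose ranges form a cutting of $c$.
For a binary word $\alpha$, let $q_\alpha$ be the corresponding product.
Then $V$ maps to the units of $T$: the element with prefix replacements $\beta_r\mapsto\beta_r'$ goes to $(1-c)\vee\bigvee_rq_{\beta'_r}q_{\beta_r}^{-1}$.

The elements $y_i=q_{\alpha_i}y$ have domain $1$ and orthogonal ranges.
They give a homomorphism $\mu$ from $F$ to the units of $T$: for $n$ large, $\mu(u)$ is $\bigvee_{i,j\leq n}y_iu(i,j)y_j^{-1}$, extended by the identity.
Note that $y_1^{-1}\mu(u)y_1=u(1,1)$.

Let $\Gamma$ be given by Proposition~\ref{prop:central}.
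Define a group $\Lambda$, generated by $V$ and symbols $x(s)$ for $s\in\Sigma$, as follows.
First require each $x(s)$ to centralize the pointwise stabilizer of the cylinders of $\alpha_1,\alpha_2$.
Then $x_{ij}(s)=vx(s)v^{-1}$ is the same for all $v\in V$ that replace $\alpha_1,\alpha_2$ by $\alpha_i,\alpha_j$.
Next impose on these elements one relation from each of the finitely many orbits of defining relations of $\Gamma$.
The rest follow by conjugation in $V$.
So $\Lambda$ is finitely presented, and $\mu\pi$ factorizes as $\Gamma\to\Lambda\to T$.

Put $I=[8]$ and $I'=\{1,9,\ldots,15\}$.
Let $\Omega$ be the monoid generated by $\Lambda$ and symbols $\mathsf{y},\mathsf{y}^*,\mathsf{z},\mathsf{z}'$, subject to the following relations.
\begin{enumerate}
\item $h\mathsf{y}=\mathsf{y}$ and $\mathsf{y}^*h=\mathsf{y}^*$, where $h$ is some $x_{23}(s)$ or one of finitely many generators of the pointwise stabilizer in $V$ of the cylinder of $\alpha_1$.
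\item $\mathsf{z}$ commutes with the generators of $\Gamma_I$, and $\mathsf{z}'$ with those of $\Gamma_{I'}$.
\item $\mathsf{y}^*\mathsf{y}=1$, $\mathsf{y}^*\mathsf{z}=\mathsf{y}^*$, $\mathsf{z}'\mathsf{y}=\mathsf{y}$ and $\mathsf{z}\mathsf{z}'=\mathsf{y}\mathsf{y}^*$.
\end{enumerate}
This monoid is finitely presented.
Sending the four symbols to $y_1$, $y_1^{-1}$, $\bigvee_{i\in I}\ran(y_i)$ and $\bigvee_{i\in I'}\ran(y_i)$ defines a homomorphism $\rho\colon\Omega\to T$.

For $a\in T$, choose $g\in\Gamma$ with $\pi(g)(1,1)=a$, and put $\phi(a)=\mathsf{y}^*g\mathsf{y}$.
By (1), both $\mathsf{y}$ and $\mathsf{y}^*$ absorb $\Gamma_{>1}$.
So $\phi$ is well defined by Proposition~\ref{prop:key}, and $\rho\phi$ is the identity.
Given $a,a'\in T$, Lemma~\ref{lem:dilate}(1) lets us choose $g\in\Gamma_I$ and $g'\in\Gamma_{I'}$.
Then
$$\phi(a)\phi(a')=\mathsf{y}^*g\mathsf{z}\mathsf{z}'g'\mathsf{y}=\mathsf{y}^*gg'\mathsf{y}.$$
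This lies in the image of $\phi$, and applying $\rho$ shows that it is $\phi(aa')$.
Thus $T$ is a retract of $\Omega$.
It is presented by adding the relation $\omega=\phi\rho(\omega)$ for each of the finitely many generators $\omega$ of $\Omega$.
\end{proof}

For the converse, let $T$ be any properly infinite Boolean inverse monoid that is finitely presented, and take $S=T$.
Covers in $T$ are joins, so $\mathsf{T}(S)=T$.
Let $x,y$ have domain $1$ and orthogonal ranges, and let $e,f$ be orthogonal idempotents.
Conjugating the cover $\{\ran(x),\ran(y)\}$ of $\ran(x)\vee\ran(y)$ by $xe\vee yf$ gives the cover $\{e,f\}$ of $e\vee f$.
A filter respecting all these covers is prime, and hence tight.
So a single cover generates the Cuntz-Krieger ideal, and Theorem~\ref{thm:C} is proved.\\

We finish by explaining why proper infiniteness appears.

\begin{proposition}\label{prop:necessary}
Suppose that no orbit of $G$ is a discrete subspace of $X$.
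If $T$ is finitely generated as a monoid, then it is properly infinite.
\end{proposition}
\begin{proof}
Call $x$ {\em total} if $\dom(x)=1$.
Let $O$ be the smallest invariant set containing $1-\ran(x)$ for all total $x$; it is open.
For every compact-open $f\subseteq O$, there are a total $x$ and an element $b$ with $\dom(b)=f$ and $\ran(b)\perp\ran(x)$.
To see this, cut $f$ into pieces $\dom(b_r)$ with $\ran(b_r)\perp\ran(x_r)$ and $x_r$ total, and take $x=x_1\cdots x_m$ and $b=\bigvee_rx_1\cdots x_{r-1}b_r$.
It is therefore enough to prove that $O=X$.

Suppose not, and put $Z=X\setminus O$.
By hypothesis, $Z$ has no isolated points.
The monoid $T'=\KB(G|_Z)$ is a quotient of $T$ \cite[Section~5]{LV}, so it is finitely generated.
Its total elements are units.
Indeed, lift one to $a\in T$ and choose $x,b$ for $f=1-\dom(a)$.
Then $xa\vee b$ is total and its range misses $x(1-\ran(a))x^{-1}$, so $1-\ran(a)\subseteq O$.

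Let $f\in T'$ be a non-zero idempotent.
Write $1-f=asu$, where $u$ is a unit and $s$ is a generator that is not.
Then $f\geq u^{-1}(1-\dom(s))u\neq0$.
Since there are no atoms, we can build a strictly decreasing sequence of such conjugates of the finitely many idempotents $1-\dom(s)$.
Two of its terms are conjugate, say $ueu^{-1}<e$.
Then $ue\vee(1-e)$ is total but not a unit, which is a contradiction.
\end{proof}

For groupoids without discrete orbits, we have thus determined exactly when $\KB(G)$ is a finitely presented monoid: it must be properly infinite, and $G$ must be the tight groupoid of an inverse monoid of finite type.
We do not have a complete criterion in the presence of discrete orbits.

\section{Examples}

\begin{example}
Let $S$ be a group $H$ with a zero adjoined, so that $\Gt(S)=H$.
Theorem~\ref{thm:A} presents the semigroup of finite rook matrices over $H$.
Theorem~\ref{thm:B} gives a central extension by $H_2(H,\mathbb{Z})$, which is the stable case of the theorem in \cite{Sinchuk}.
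In particular, $\pi\colon\R(S)\to M$ need not be injective on units.
\end{example}

\begin{example}
Let a finitely presented group $H$ act self-similarly on words over a finite alphabet with at least two letters.
The associated inverse monoid consists of $0$ and the elements $\alpha h\beta^{-1}$, where $\alpha,\beta$ are words and $h\in H$.
It is presented by the relations of $H$ and of the zero, by $a^{-1}a=1$ and $a^{-1}b=0$ for distinct letters $a,b$, and by $ha=h(a)h|_a$ and its inverse for each monoid generator $h$ of $H$ and each letter $a$.
The conjugates of the single cover of $1$ by the idempotents $aa^{-1}$ define the space of infinite words.
By Theorem~\ref{thm:C}, the Exel completion is a finitely presented monoid.
The action need not be faithful or contracting.
When $H$ is trivial, we obtain the Cuntz inverse monoids of \cite[Section~11]{LV}.
\end{example}

\begin{example}
Let $S_1,S_2$ be of finite type, and let $S$ be obtained from $S_1\times S_2$ by identifying all pairs having a zero coordinate.
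Then $S$ is finitely presented.
Proper filters of idempotents of $S$ are pairs of proper filters, and ultrafilters are pairs of ultrafilters.
Tight filters are the limits of ultrafilters \cite{Exel}, so $S$ is of finite type and $\Gt(S)=\Gt(S_1)\times\Gt(S_2)$.
Its Exel completion is properly infinite as soon as that of one factor is.
In particular, if $G_2$ is the Cuntz groupoid on two letters, then $\KB(\Gt(S_1)\times G_2)$ is a finitely presented monoid for every $S_1$ of finite type.
\end{example}

\end{document}
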